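\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\sect}[2]{\bigskip #1. {\sl #2}.}

\title{The exact low-frequency limit of semilinear response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the low-frequency limit of the diffusion constant $D$ for noise-driven transitions between random-matrix levels, keeping transitions of every range. For all log-concave decreasing spectra $\Phi$ we prove that $D\sim K[\int\dd S\,P(S)/\Phi(S)]^{-1}$, where $P$ is the level-spacing density. The constant $K$ is independent of the spectrum and is strictly larger than its nearest-neighbour value. It is positive even for one or two driving fields, where subdiffusion had been predicted. The reason is that levels crowd against both sides of a large gap. We prove, for every $\beta>0$, that they form two independent hard-edge processes.
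\end{abstract}

\sect{1}{Introduction}
We show that transitions between non-adjacent levels contribute at leading order to the energy absorption of a complex quantum system, however low the driving frequency. The setting is the semilinear response theory of Wilkinson, Mehlig and Cohen \cite{WMC}. There the absorption rate is proportional to the conductivity $D$ of a network whose nodes are the levels and whose conductances are the golden-rule rates. Let the noise have spectrum $\Phi(\omega)$, of width $\omega_0$, and choose units in which $\hbar$ and the density of states $\varrho$ equal one. For $\omega_0\ll1$, reference \cite{WMC} keeps only the nearest-neighbour bonds and finds
\begin{equation}\label{old}
D\approx W\Bigl[\int_0^\infty\dd S\,\frac{P(S)}{\Phi(S)}\Bigr]^{-1}.
\end{equation}
For $N_{\rm p}$ driving fields with real Gaussian matrix elements of unit variance, $W=\max(N_{\rm p}-2,0)$. This led to the prediction of subdiffusion for $N_{\rm p}=1,2$.

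We prove that the full network obeys
\begin{equation}\label{new}
D\sim K\Bigl[\int_0^\infty\dd S\,\frac{P(S)}{\Phi(S)}\Bigr]^{-1},\qquad K>W,
\end{equation}
where $\sim$ means that the ratio tends to one. The constant $K$ is given in (\ref{K}) below. Thus the harmonic average is asymptotically exact, but the nearest-neighbour approximation is not, and the predicted subdiffusion does not occur.

The mechanism is as follows. The resistance comes from rare spacings $S\gg1$ for which $P(S)/\Phi(S)$ is largest. There $\ln\Phi$ has the same slope as $\ln P$, namely $-\kappa S$ with $\kappa=\beta\pi^2/8$, where $\beta$ is the symmetry index. Every level within $1/(\kappa S)$ of the gap can therefore carry current across it. It turns out that the levels bordering such a gap are compressed to spacings of exactly this order. The two scales coincide whatever the shape of $\Phi$, which is why $K$ is universal.

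Networks of this kind have been estimated by variable-range hopping approximations in \cite{SKC,LC}. The importance of rare gaps in one-dimensional hopping goes back to \cite{Kur}, and rigorous criteria and bounds for diffusion are given in \cite{CF}. Closest to our network argument is \cite{CFJ}, which treats Poisson sites in the subdiffusive regime by summing all the bonds across each large gap. For Poisson sites, however, a gap does not disturb its surroundings.

For random-matrix levels, the asymptotic probability of a large gap was found in \cite{VV}, and its constant factor in \cite{LZ,Xu}. Liu and Zhang \cite{LZ} also obtain the limit law of the first level on each side of the gap. They suggest that all the bordering levels converge to two independent hard-edge processes, and list this as open for general $\beta$. We need that statement, and prove it as Theorem 2.

\sect{2}{The network and the results}
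The levels $E_n$, in increasing order, form the Sine$_\beta$ process of unit density, with any $\beta>0$. For $\beta=1,2,4$ this is the bulk limit of the three classical ensembles. We write $\PP$ and $\langle\cdot\rangle$ for probabilities and averages as seen from a typical level $E_0$ (the Palm measure). The spacings $S_n=E_{n+1}-E_n$ then form a stationary, reflection-invariant sequence, and we put $S=S_0$. As in \cite{WMC}, the rates are
\begin{equation}
\Gamma_{nm}=\xi_{nm}\,\Phi(|E_n-E_m|),\qquad
\xi_{nm}=\sum_{j=1}^{N_{\rm p}}|{\cal H}^{(j)}_{nm}|^2 .
\end{equation}
The $\xi_{nm}=\xi_{mn}$ with $n<m$ are independent, identically distributed and independent of the levels. We assume only that
\begin{equation}\label{xi}
\langle\xi\rangle<\infty,\qquad \langle\xi^{-q}\rangle<\infty\quad\mbox{for some }q\in(\tfrac13,\tfrac12).
\end{equation}
This holds for Gaussian matrix elements with any $N_{\rm p}\ge1$. The resistance between levels $0$ and $n$, and the diffusion constant, are
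\begin{equation}\label{R}
R_n=\sup_V\Bigl[2(V_n-V_0)-\sum_{i<j}\Gamma_{ij}(V_i-V_j)^2\Bigr],\qquad
\frac1D=\lim_{n\to\infty}\frac{\langle R_n\rangle}{n}.
\end{equation}
Resistance obeys the triangle inequality \cite{LP}, so the limit exists whenever $\langle R_1\rangle<\infty$.

To define $K$, consider the Laguerre ensemble, with density proportional to
\begin{equation}\label{lag}
\prod_{i<j}(\lambda_j-\lambda_i)^\beta\prod_i\ee^{-\lambda_i/n},\qquad 0<\lambda_0<\dots<\lambda_{n-1}.
\end{equation}
As $n\to\infty$ its lowest points converge jointly in law to the {\sl hard-edge process} $\Lambda_0<\Lambda_1<\cdots$ \cite{RR}. Put $a_i=\Lambda_i-\Lambda_0$, and let $(a'_j)$ be an independent copy of $(a_i)$. With independent copies $\xi^{ij}$ of $\xi$, define
\begin{equation}\label{K}
K=\langle G^{-1}\rangle^{-1},\qquad G=\sum_{i,j\ge0}\xi^{ij}\,\ee^{-a_i-a'_j}.
\end{equation}
Keeping only the term $i=j=0$ gives $W=\langle\xi^{-1}\rangle^{-1}$.

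We take $\Phi$ positive and non-increasing on $[0,\infty)$. Since $D$ is proportional to the intensity, we may set $\Phi(0)=1$ and write
\begin{equation}
\Phi=\ee^{-h},\qquad H=\langle\ee^{h(S)}\rangle=\int_0^\infty\dd S\,\frac{P(S)}{\Phi(S)}.
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it Fix $\beta>0$ and a law of $\xi$ satisfying (\ref{xi}). Then $W<K<\infty$, and:

(a) There is $c>0$ such that $D\ge c/H$ for every such spectrum with $H<\infty$.

(b) Along any sequence of such spectra with $h$ convex, $H<\infty$ and $H\to\infty$, one has $DH\to K$.

(c) If $h$ is convex and $H=\infty$, then $D=0$.}

\medskip
Part (b) is the precise form of (\ref{new}). It is uniform in the shape of the spectrum.

Now let $\PP_s$ be the law of the translation-invariant process conditioned to have no level in $(-s,0)$, which we call a {\sl hole}. Let $x_0<x_1<\cdots$ be the distances from the hole to the levels on its right, and $x'_0<x'_1<\cdots$ the distances to those on its left.

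\medskip\noindent{\bf Theorem 2.} {\it Fix $\beta>0$. Under $\PP_s$, as $s\to\infty$, the sequences $(\kappa sx_i)$ and $(\kappa sx'_j)$ converge jointly, in finite-dimensional distributions, to two independent copies of $(\Lambda_i)$. Moreover $Z=\sum_i(1+\kappa sx_i)^{-2}$ is tight (bounded in probability).}

\medskip
Theorem 2 is proved in sections 4 and 5, and Theorem 1 in sections 6 to 8. Constants $c,C$ may change from line to line, but never depend on $s$ or on the spectrum.

\sect{3}{Random-matrix models}
We use the following known results.

(i) Sine$_\beta$ is the local limit, as $N\to\infty$, of the circular ensemble: $N$ points on a circle of length $N$, with density proportional to $\prod_{j<l}|\sin(\pi(x_j-x_l)/N)|^\beta$ \cite{KS}.

(ii) The probability that an interval of length $s$ is empty satisfies \cite{VV}
\begin{equation}\label{p}
p(s)\sim A_\beta\,s^{\gamma}\,\ee^{-\kappa s^2/2+bs},\qquad
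b=\frac{\pi(\beta-2)}4,\qquad \gamma=\frac14\Bigl(\frac\beta2+\frac2\beta-3\Bigr).
\end{equation}
The constant $A_\beta>0$ is known explicitly \cite{LZ,Xu}. In particular $A_1=2^{5/12}\pi^{-1/8}\ee^{3\zeta'(-1)/2}$ \cite{Ehr}. The probability of exactly one level is $p_1(s)=p(s)\ee^{O(s)}$ \cite[Theorem 1.2]{LZ}.

(iii) In (\ref{lag}), the empirical distribution of $2\lambda_i/(\beta n^2)$ converges in probability to the density $(2\pi)^{-1}\sqrt{(4-x)/x}$ on $(0,4)$ \cite{DE}. The differences $\lambda_i-\lambda_0$, $i\ge1$, form a Laguerre ensemble with weight $a^\beta\ee^{-a/n}$, as substitution shows. The tail estimate of \cite{RRZ} for its lowest point gives
\begin{equation}\label{rrz}
\PP(a_1>t)=\ee^{-t+O(\sqrt t)},\qquad t\to\infty .
\end{equation}
Integrating by parts with respect to a common translation of the differences gives
\begin{equation}\label{trace}
\Bigl\langle\sum_{i\ge1}\frac1{\lambda_i-\lambda_0}\Bigr\rangle=\frac{n-1}{\beta n},
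\qquad\mbox{and hence}\qquad
\Bigl\langle\sum_{i\ge1}\frac1{a_i}\Bigr\rangle\le\frac1\beta .
\end{equation}

(iv) The Holley--Preston inequality \cite{Pre}. Suppose that two probability densities on $\mathbb R^k$ satisfy $f(x\vee y)\tilde f(x\wedge y)\ge f(x)\tilde f(y)$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Then $\int Ff\ge\int F\tilde f$ for every bounded increasing $F$.

(v) Log-concavity of a probability law is preserved by linear maps and by weak limits. A log-concave law not carried by a hyperplane has a log-concave density \cite{Bor}.

\sect{4}{The level density beside a hole}
We work with the circular ensemble conditioned on the hole. Its points are $0<x_0<\dots<x_{N-1}<N-s$, and its hole probability is $p_N(s)$. For fixed $s$ it converges to $\PP_s$, and $Z$ is lower semicontinuous in this limit. It therefore suffices to prove Theorem 2 along arbitrary sequences with $s\to\infty$ and $N\ge N_0(s)$. We choose $N_0(s)\ge s^3$ so large that $\frac12\le p_N/p\le2$ on $[0,2s]$.

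Put $y_j=x_j/s$ and
\begin{equation}
\varphi(x)=\frac\pi N\cot\frac{\pi x}N,\qquad m_s(z)=\sum_j\varphi(x_j-sz).
\end{equation}
Thus $m_s$ is the Stieltjes transform of the periodic continuation $\mu_s$ of $s^{-1}\sum_j\delta_{y_j}$. We show that, for each $z$ with ${\rm Im}\,z>0$, in probability,
\begin{equation}\label{m}
m_s(z)\to m(z)=\frac{\pi\psi(z)}{\sqrt{-z}},\qquad \psi(z)=\frac{z+1/2}{\sqrt{1+z}},
\end{equation}
with principal square roots. The limit is that of Dyson's electrostatic model \cite{Dys}. Our argument is a form of the loop equation \cite{Joh}, which is also applied to gaps in \cite{LZ,Xu}.

Fix $z$ and $\tau\in\{\pm1,\pm{\rm i}\}$. Let $f(x)=\varphi(x-sz)$ and $v=s\,{\rm Re}(\tau f)$. We have $f=O(1/s)$ and $f'=-f^2-\pi^2/N^2$, so $v=O(1)$ and $v'=O(1/s)$. For large $s$ the map $x\mapsto x+v(x)$ is therefore a diffeomorphism of the circle. It sends the hole to an arc of length
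\begin{equation}
s'=s+v(0)-v(-s)=s-{\rm Re}\,\frac{\tau}{z(z+1)}+O(s^2/N^2).
\end{equation}
Write $f_j=f(x_j)$, and similarly for $v$. Changing variables shows that $p_N(s')/p_N(s)$ is the conditional mean of $\ee^{\cal L}$, where
\begin{equation}\label{L}
{\cal L}=\sum_j\ln(1+v'_j)+\beta\sum_{j<l}\ln\frac{\sin[\pi(x_j-x_l+v_j-v_l)/N]}{\sin[\pi(x_j-x_l)/N]} .
\end{equation}
Each ratio of sines equals $1+w_{jl}+O(N^{-2})$, where, by the addition formula for the cotangent,
\begin{equation}
w_{jl}=\varphi(x_j-x_l)(v_j-v_l)=-s\,{\rm Re}\bigl[\tau(f_jf_l+\pi^2/N^2)\bigr]=O(1/s).
\end{equation}
The partial-fraction series of the cotangent gives $|f'|\le{\rm Im}\,f/(s\,{\rm Im}\,z)$. Hence $\sum|f'_j|$ and $\sum|f_j|^2$ are both at most $C(1+|m_s|)/s$, and $\sum w_{jl}^2\le C(1+|m_s|^2)$. Also
\[
\sum_{j<l}(f_jf_l+\pi^2/N^2)=\tfrac12\Bigl(m_s^2+\pi^2+\sum_jf'_j\Bigr).
\]
We expand the logarithms in (\ref{L}), and use (\ref{p}) in the form $\ln[p_N(s')/p_N(s)]=-\kappa s(s'-s)+O(1)$. Since $m^2=-\pi^2-\pi^2/[4z(z+1)]$, the result is
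\begin{equation}
{\cal L}-\ln\frac{p_N(s')}{p_N(s)}=-\frac{\beta s}2\,{\rm Re}\bigl[\tau(m_s^2-m^2)\bigr]+O(1+|m_s|^2),
\end{equation}
with a non-random constant in the error term.

The exponential of the left side has mean one, so the left side exceeds $\sqrt s$ with probability at most $\ee^{-\sqrt s}$. Using all four values of $\tau$, we find with probability tending to one that
\[
|m_s^2-m^2|\le Cs^{-1/2}+C(1+|m_s|^2)/s .
\]
Thus $m_s^2\to m^2$. Both $m_s$ and $m$ have positive imaginary part, so (\ref{m}) follows.

By the continuity theorem for Stieltjes transforms, $\mu_s$ converges vaguely, in probability, to a measure with density $\psi(y)/\sqrt y$ for $y>0$. Consequently, in probability and locally uniformly in $t>0$,
\begin{equation}\label{quant}
y_{\lfloor ts\rfloor}\to r(t),\qquad\mbox{where}\quad \int_0^{r(t)}\dd y\,\frac{\psi(y)}{\sqrt y}=t .
\end{equation}

\sect{5}{The edges of a hole}
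We now condition on the outer levels and compare the inner ones with those of a Laguerre ensemble. Such conditioning is familiar from proofs of universality \cite{BEY}, and monotonicity of ordered log-gases is used for other estimates in \cite{LZ}. The point here is that a slightly compressed or dilated Laguerre ensemble can be compared with ours using only the macroscopic information (\ref{m}).

Fix a small $\eta>0$ and let $M=\lfloor\eta s\rfloor$. The field of the distant levels satisfies, in probability,
\begin{equation}
g_s(z)\equiv\sum_{j\ge M}\varphi(x_j-sz)\ \to\ g(z)=m(z)-\int_0^{r(\eta)}\frac{\psi(y)\,\dd y}{\sqrt y\,(y-z)} .
\end{equation}
The convergence extends, locally uniformly, to the real interval $(-1,r(\eta))$. Indeed $g_s$ is the Stieltjes transform of a positive measure vanishing on $(-1,y_M)$. Near a compact subinterval it therefore obeys $|g_s(z)-g_s({\rm i})|\le C\,{\rm Im}\,g_s({\rm i})$, and Vitali's theorem applies. Letting $z\uparrow0$ gives
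\[
g(0)=\frac{2\psi(0)}{\sqrt{r(\eta)}}-\int_0^{r(\eta)}\dd y\,\frac{\psi(y)-\psi(0)}{y^{3/2}} .
\]
For small $t$ and $\eta$ we thus have
\begin{equation}\label{small}
r(t)=\frac{t^2}{4\psi(0)^2}+O(t^4),\qquad g(0)=\frac{4\psi(0)^2}{\eta}+O(\eta),
\end{equation}
where $4\psi(0)^2=1$.

Take an independent ensemble (\ref{lag}) with $n=\lfloor s\rfloor$. Fix $\alpha>0$ and put $\tilde y_i=\lambda_i/(\alpha\kappa s^2)$. These points have weight $\ee^{-\beta su_s\tilde y}$, with $u_s\to u=\alpha\pi^2/8$. By (iii),
\begin{equation}
u_s+\frac1s\sum_j\frac1{\tilde y_j-z}\to\frac{\pi\tilde\psi(z)}{\sqrt{-z}},\qquad
\tilde\psi(z)=\frac u\pi\sqrt{2/u-z}.
\end{equation}
Define $\tilde g_s$ by omitting the terms $j<M$ on the left. Then (\ref{quant})--(\ref{small}) hold for the corresponding quantities $\tilde r$ and $\tilde g$, now with $4\tilde\psi(0)^2=\alpha$.

Suppose that $\alpha>1$. By (\ref{small}) we can fix $\eta$ so small that $\tilde r<r$ on $(0,\eta]$ and $\tilde g(0)>g(0)$. Next fix $y^*\in(0,\tilde r(\eta))$ such that $\tilde g>g$ on $[0,y^*]$. Finally fix $\delta\in(0,\eta)$ with $r(\delta)<y^*$, and put $k=\lfloor\delta s\rfloor$. With probability tending to one,
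\begin{equation}\label{good}
\tilde y_j<y_j\quad(k\le j\le M),\qquad y_k<y^*,\qquad y_M<2r(\eta),\qquad \tilde g_s>g_s\ \mbox{ on }[0,y^*].
\end{equation}

Condition on all $y_j$ and $\tilde y_j$ with $j\ge k$, and assume (\ref{good}). For pairs among the first $M$ levels, replace each sine by its argument. This changes the conditional density by a factor $\exp O(s^4/N^2)$, which tends to one uniformly. The density of $y_0,\dots,y_{k-1}$ on $0<y_0<\dots<y_{k-1}<y_k$ is then proportional to
\begin{equation}\label{cond}
\prod_{i<j<k}(y_j-y_i)^\beta\prod_{i<k}\ee^{-\beta sU(y_i)},\qquad
U'(y)=\frac1s\sum_{k\le j<M}\frac1{y_j-y}+g_s(y).
\end{equation}
The Laguerre points have the same conditional density, with tildes.

These two densities satisfy the hypothesis of (iv), for three reasons. First, $\vee$ and $\wedge$ preserve the ordering of the coordinates, and $\tilde y_k<y_k$. Second, $\ln(y_j-y_i)$ has a positive mixed derivative, so each pair factor satisfies the inequality separately. Third, (\ref{good}) gives $\tilde U'\ge U'$ on $(0,\tilde y_k)$, term by term, so the one-body factors satisfy it too. Hence, up to an error vanishing in total variation, $(y_i)_{i<k}$ conditionally dominates $(\tilde y_i)_{i<k}$.

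Let $F$ be a bounded, continuous, increasing function of finitely many coordinates. Let $F_s$ be the conditional mean of $F(\kappa sx_0,\kappa sx_1,\dots)$ given $x'_0,\dots,x'_l$, for a fixed $l$. These left-hand levels are among those on which we conditioned. Averaging the comparison over all the other variables gives
\[
F_s\ge\langle F(\Lambda/\alpha)\rangle-o(1),
\]
with an error tending to zero in mean. For $\alpha<1$ the same argument, with the two ensembles exchanged, gives the opposite inequality. Letting $\alpha\to1$, we obtain $F_s\to\langle F(\Lambda)\rangle$ in mean. Together with reflection symmetry, this proves the convergence and the independence in Theorem 2.

It remains to bound $Z$. Take $\alpha=2$. The sum of the terms with $i<k$ is a decreasing function of the levels. Up to a vanishing error it is therefore stochastically smaller than $1+2\sum_{i\ge1}(\lambda_i-\lambda_0)^{-1}$, which is tight by (\ref{trace}). When $y_k>r(\delta)/2$, the other terms add up to at most $Cs^{-3}\,{\rm Im}\,m_s({\rm i})$, which tends to zero. This completes the proof of Theorem 2.

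\sect{6}{The dominant bottlenecks}
A spacing $S$ can contain a hole of length $s$ in a set of positions of measure $(S-s)_+$. Label the spacing containing the hole by $0$. The Palm inversion formula then gives, for any function $F$ of the spacings,
\begin{equation}\label{palm}
p(s)\langle F\rangle_{\PP_s}=\langle(S-s)_+F\rangle .
\end{equation}

The conditioned circular ensemble has a log-concave density in the ordered coordinates, because $\ln\sin$ is concave on $(0,\pi)$. By (v), the laws of $(x_0,x'_0)$ and of $S_1=x_1-x_0$ under $\PP_s$ are log-concave. At $s=0$ the pair $(x_0,x'_0)$ is a uniform splitting of a size-biased spacing. It follows that $S$ has a density $P$, and that $P(x_0+x'_0)$ is log-concave. In particular $P=p''$ is eventually non-increasing, so for large $s$ and small $d$
\[
p(s)-2p(s+d)+p(s+2d)\le d^2P(s)\le p(s)-2p(s-d)+p(s-2d).
\]
Put $d=t/(\kappa s)$, use (\ref{p}), and let $s\to\infty$ and then $t\to0$. This gives
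\begin{equation}\label{P}
P(s)\sim(\kappa s)^2p(s),\qquad\mbox{so that}\qquad \frac{P(s+t/(\kappa s))}{P(s)}\to\ee^{-t}.
\end{equation}

We weight each spacing by its resistance, defining the probability measure $Q=H^{-1}\ee^{h(S)}\PP$. We also set
\begin{equation}
\hat a_i=\kappa S(E_{1+i}-E_1),\qquad \hat a'_j=\kappa S(E_0-E_{-j}),\qquad
\Delta(t)=h\Bigl(S+\frac t{\kappa S}\Bigr)-h(S).
\end{equation}
For a sequence of spectra as in Theorem 1(b), the following three statements hold under $Q$.

\medskip
(A) {\it Both $S$ and $h(S)$ tend to infinity in probability.}

We have $Q(h(S)\le L)\le\ee^L/H$. Convexity gives $h(2L)\ge2h(L)$, so $H\ge\PP(S>2L)\,\ee^{2h(L)}$. Therefore $Q(S\le L)\le\ee^{h(L)}/H\le[H\,\PP(S>2L)]^{-1/2}\to0$.

\medskip
(B) {\it The pair $(\hat a,\hat a')$ converges to $(a,a')$ in finite-dimensional distributions. The sums $\hat Z=\sum_i(1+\hat a_i)^{-2}$ and $\hat Z'=\sum_j(1+\hat a'_j)^{-2}$ are tight.}

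Since $\ee^h$ is convex and non-decreasing, $\ee^{h(S)}=1+\int(S-s)_+\,\nu(\dd s)$ for a positive measure $\nu$ on $[0,\infty)$. By (\ref{palm}), $Q$ is the mixture
\begin{equation}
Q=\frac1H\,\PP+\frac1H\int\nu(\dd s)\,p(s)\,\PP_s .
\end{equation}
Given $L$, (\ref{palm}) provides $L'$ such that $\PP_s(S\le L')\ge\frac12$ for all $s\le L$. The total weight of $s\le L$ in the mixture is then at most $2Q(S\le L')$, which tends to zero. So it suffices to check (B) under $\PP_s$ as $s\to\infty$. There it follows from Theorem 2, because $\hat a_i=\kappa S(x_i-x_0)$, $S/s\to1$, and $1+\kappa sx_i\le(1+\kappa sx_0)(1+\hat a_i)$.

\medskip
(C) {\it In probability, $\Delta(t)\to t$ locally uniformly in $t\ge0$. With probability tending to one, $\Delta(t)\ge(t-1)/2$ for all $t\ge0$.}

Fix $t$ and $\epsilon>0$. The substitutions $s\mapsto s\pm t/(\kappa s)$ and (\ref{P}) show that, for a large $L$ independent of $h$,
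\[
\bigl\langle\ee^{\Delta(\pm t)}{\bf 1}_{S>L}\bigr\rangle_Q
=\frac1H\int_L^\infty\dd s\,P(s)\,\ee^{h(s\pm t/(\kappa s))}\le(1+\epsilon)\,\ee^{\pm t}.
\]
Convexity gives $\Delta(-t)\ge-\Delta(t)$, and hence
\begin{equation}
\bigl\langle\cosh(\Delta(t)-t)\,{\bf 1}_{S>L}\bigr\rangle_Q\le1+\epsilon .
\end{equation}
As $Q(S>L)\to1$ and $\epsilon$ is arbitrary, $\Delta(t)\to t$ in probability. Local uniformity follows because $\Delta$ is monotone. The last assertion follows from $\Delta\ge0$ and from $\Delta(t)\ge t\Delta(1)$ for $t\ge1$.

\sect{7}{Adjacent large spacings}
When a matrix element is accidentally small, the current makes a detour through a neighbouring level. To bound the cost of detours we prove that, for $0<\theta<1$ and every non-decreasing $h$,
\begin{equation}\label{two}
\bigl\langle\ee^{(1-\theta)h(S_0)+\theta h(S_0+S_1)}\bigr\rangle\le C_\theta H .
\end{equation}

We need two tail bounds. Fix a small $\epsilon>0$. The function $\PP_s(\kappa sS_1>t)$ is log-concave in $t$ and equals one at $t=0$. By Theorem 2 and (\ref{rrz}), there is $t_0>0$ at which it is below $\ee^{-(1-\epsilon/2)t_0}$ for all large $s$. Log-concavity then yields
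\begin{equation}\label{t1}
\PP_s(\kappa sS_1>t)\le C\ee^{-(1-\epsilon/2)t}\qquad(t\ge0,\ s\mbox{ large}).
\end{equation}
Next, $\PP(S_0+S_1\ge s)$ is the mean number of levels $E_n\in[-1,0)$ of the translation-invariant process with $E_{n+2}-E_n\ge s$. For $s>1$ there are at most two such levels. If there is one, then $(0,s-1)$ contains at most one level. By (ii),
\begin{equation}\label{t2}
\PP(S_0+S_1\ge s)\le2p(s-1)+2p_1(s-1)=\ee^{-\kappa s^2/2+O(s)}.
\end{equation}

Divide the half-line into cells $I_j=[s_j,s_{j+1})$, with $s_0=0$ and $\kappa s_j^2/2=j+j_0$ for $j\ge1$. Choose $j_0$ so that every $P_j=\PP(S\in I_j)$ is positive. By (\ref{P}), $P_j\sim(1-\ee^{-1})\kappa s_jp(s_j)$ and $P_{j+1}/P_j\to\ee^{-1}$. Hence
\begin{equation}\label{Pj}
P_j=\ee^{-j+o(j)},\qquad P_j\le CP_l\,\ee^{(1+\epsilon)(l-j)}\quad(l\ge j).
\end{equation}
We claim that $P_{jl}=\PP(S_0\in I_j,\ S_0+S_1\in I_l)$ satisfies
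\begin{equation}\label{Pjl}
P_{jl}\le CP_j\,\ee^{-(1-\epsilon)(l-j)}\qquad(l\ge j).
\end{equation}
This is trivial for $l=j$. If $j<l\le(1+\epsilon/2)j$ and $j$ is large, (\ref{palm}) gives
\[
P_{jl}\le\frac{p(s_{j-1})}{s_j-s_{j-1}}\;\PP_{s_{j-1}}(S_1>s_l-s_{j+1}).
\]
The prefactor is at most $CP_j$. Also $\kappa s_{j-1}(s_l-s_{j+1})\ge(s_{j-1}/s_l)(l-j-1)\ge(1-\epsilon/2)(l-j-1)$, so (\ref{t1}) gives the claim. If $l>(1+\epsilon/2)j$ and $l$ is large, (\ref{t2}) gives $P_{jl}/P_j\le\ee^{-(l-j)+o(l)}$. This suffices, because now $l-j\ge cl$. The remaining pairs are finite in number and are absorbed into $C$.

Choose $\epsilon$ so that $\epsilon'=1-\epsilon-\theta(1+\epsilon)>0$. Equations (\ref{Pj}) and (\ref{Pjl}) give $P_{jl}\le CP_j^{1-\theta}P_l^{\theta}\ee^{-\epsilon'(l-j)}$. With $B_j=P_j\ee^{h(s_{j+1})}$, the left side of (\ref{two}) is therefore at most
\[
C\sum_{l\ge j}B_j^{1-\theta}B_l^{\theta}\,\ee^{-\epsilon'(l-j)}\le C\sum_jB_j\le C\sum_jP_{j+1}\ee^{h(s_{j+1})}\le CH .
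\]

\sect{8}{The resistance of the network}
We first bound the resistance from below, by a variant of the Nash-Williams inequality \cite{LP}. Let $\ell_{ij}$ be the number of spacings of size at least one between levels $i$ and $j$, and put
\begin{equation}
{\cal C}_l=\sum_{i\le l<j}\ell_{ij}\Gamma_{ij},\qquad d_l={\bf 1}_{S_l\ge1}/{\cal C}_l .
\end{equation}
In (\ref{R}) take $V_{l+1}-V_l=d_l$ for $0\le l<n$, with all other increments zero. The Cauchy--Schwarz inequality gives $(V_j-V_i)^2\le\ell_{ij}\sum_{i\le l<j}(V_{l+1}-V_l)^2$. The dissipation is thus at most $\sum_{l=0}^{n-1}d_l$, so $R_n\ge\sum_{l=0}^{n-1}d_l$. Averaging gives
\begin{equation}\label{low}
\frac1{DH}\ge\Bigl\langle\frac{{\bf 1}_{S\ge1}}{\ee^{h(S)}{\cal C}_0}\Bigr\rangle_Q,\qquad
\ee^{h(S)}{\cal C}_0=\sum_{i,j\ge0}\ell_{-j,1+i}\,\xi_{-j,1+i}\,\ee^{-\Delta(\hat a_i+\hat a'_j)} .
\end{equation}

Consider a sequence as in part (b). For $S\ge1$ we have $1\le\ell_{-j,1+i}\le1+(\hat a_i+\hat a'_j)/(\kappa S)$. By (A)--(C), any finite part of the sum in (\ref{low}) converges in law to the corresponding part of $G$. Since the $\hat a_i$ increase, $(1+\hat a_i)^{-2}\le\hat Z/(i+1)$. By (C), with probability tending to one every term is therefore at most
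\[
\frac{C\,\xi_{-j,1+i}}{(1+\hat a_i)^4(1+\hat a'_j)^4}\le\frac{C(\hat Z\hat Z')^2\,\xi_{-j,1+i}}{(i+1)^2(j+1)^2}.
\]
By (B) and (\ref{xi}), the tail of the sum is uniformly small in probability. Hence $\ee^{h(S)}{\cal C}_0$ converges in law to $G$, and Fatou's lemma gives
\begin{equation}\label{liminf}
\liminf\,(DH)^{-1}\ge\langle G^{-1}\rangle .
\end{equation}

We turn to the upper bound. Fix an integer $k\ge1$. Let $R^{(l)}$ be the resistance between $l$ and $l+1$ in the network restricted to the window $\{l-k,\dots,l+1+k\}$, and put $X=\ee^{-h(S)}R^{(0)}$. The resistance $R^{(0)}$ is at most that of each of the paths $0\to1$, $0\to2\to1$ and $0\to-1\to1$. Multiplying these three bounds gives
\[
X^3\le Y\,\ee^{h(S_0+S_1)-h(S_0)}\,\ee^{h(S_0+S_{-1})-h(S_0)},\qquad
Y=\xi_{01}^{-1}(\xi_{02}^{-1}+\xi_{12}^{-1})(\xi_{-1,0}^{-1}+\xi_{-1,1}^{-1}).
\]
By (\ref{xi}), $\langle Y^q\rangle<\infty$. The Cauchy--Schwarz inequality, reflection symmetry and (\ref{two}) with $\theta=2q$ now give
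\begin{equation}\label{ui}
\langle X^{3q}\rangle_Q\le C,\qquad 3q>1 .
\end{equation}
This step does not use convexity of $h$. Since $1/D\le\langle R_1\rangle\le H\langle X\rangle_Q$, it proves part (a).

Next add up the optimal unit currents from $l$ to $l+1$, each within its own window, for $0\le l<n$. The sum is a unit current from $0$ to $n$, and by Thomson's principle \cite{LP} its dissipation bounds $R_n$. Call $l$ a {\sl peak} if $S_l>S_{l'}$ whenever $0<|l-l'|\le2k$. The windows of distinct peaks share no bond, and any bond lies in at most $2k+1$ windows. Separating peaks from the other $l$ by Minkowski's inequality, we obtain
\begin{equation}\label{up}
(DH)^{-1/2}\le\langle X\rangle_Q^{1/2}+\Bigl[(2k+1)\bigl\langle X\,{\bf 1}_{0\ {\rm is\ not\ a\ peak}}\bigr\rangle_Q\Bigr]^{1/2}.
\end{equation}
By (A) and (B), $0$ is a peak with $Q$-probability tending to one. The last term therefore tends to zero, by (\ref{ui}).

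The variable $X$ is the resistance of the window with conductances $\ee^{h(S)}\Gamma_{ij}$. Let $\hat G_k$ be the sum of those conductances that cross the spacing $S$. Shorting each side gives $X\ge1/\hat G_k$. Sharing the current among the crossing bonds in proportion to their conductances, and feeding them directly from $0$ and $1$, gives
\[
X\le\frac1{\hat G_k}+{\sum_{i<j}}'\,\frac{\ee^{-h(S)}}{\Gamma_{ij}},
\]
where the sum is over the bonds of the window that do not cross. By (A) and (B), these bonds are shorter than $S/2$ with probability tending to one. By convexity each term is then at most $\xi_{ij}^{-1}\ee^{-h(S)/2}$, which tends to zero in probability. By (B) and (C), $\hat G_k$ converges in law to $G_k$, the part of $G$ with $i,j\le k$.

Thus $X$ converges in law to $1/G_k$, and (\ref{ui}) gives $\langle X\rangle_Q\to\langle G_k^{-1}\rangle<\infty$. Inserting this in (\ref{up}) and then letting $k\to\infty$, we find
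\begin{equation}
\limsup\,(DH)^{-1}\le\langle G^{-1}\rangle<\infty .
\end{equation}
With (\ref{liminf}) this proves part (b), and it shows that $K>0$. Since $G>\xi^{00}$, it follows that $K>W$. Jensen's inequality, the bound $\ee^{-a}\le1/(\ee a)$ and (\ref{trace}) give
\begin{equation}\label{Kb}
W<K\le\langle G\rangle\le\langle\xi\rangle\Bigl(1+\frac1{\ee\beta}\Bigr)^2 .
\end{equation}

For part (c), replace $h$ beyond a point $L$ by a tangent line at $L$. This can only lower the resistances. The resulting $H_L$ is finite by (\ref{P}), and tends to infinity with $L$ by monotone convergence. Part (b) then gives $\liminf_n\langle R_n\rangle/n\ge H_L/(2K)$ for all large $L$, so $D=0$. This completes the proof of Theorem 1.

\sect{9}{Two examples}
We restore units, and write $T=\varrho\hbar\omega_0$ and $D_E=D/\varrho^2$. The matrix elements have variance $\sigma^2$, and $K$ refers to unit variance.

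First take the exponential spectrum of \cite{WMC}, $\Phi(\omega)=\varepsilon^2\exp(-|\omega|/\omega_0)/\omega_0$, so that $h(S)=S/T$. By (\ref{p}) and (\ref{P}), $H$ is asymptotically a Gaussian integral centred at $S=(T^{-1}+b)/\kappa$. As $T\to0$, Theorem 1 gives, for every $\beta>0$ and $N_{\rm p}\ge1$,
\begin{equation}
D_E\sim\frac{\varepsilon^2\sigma^2}{\varrho\hbar}\,\frac{K\kappa^{\gamma+1/2}}{\sqrt{2\pi}\,A_\beta}\;T^{1+\gamma}\exp\Bigl[-\frac{(T^{-1}+b)^2}{2\kappa}\Bigr].
\end{equation}
For the orthogonal ensemble this reads
\begin{equation}\label{goe}
D_E\sim\frac{\varepsilon^2\sigma^2}{\varrho\hbar}\,\frac{\pi^{3/8}K}{2^{49/24}\,\ee^{1/4+3\zeta'(-1)/2}}\;T^{7/8}\exp\Bigl[-\frac4{\pi^2T^2}+\frac2{\pi T}\Bigr].
\end{equation}
The estimate in \cite{WMC} is $(\varepsilon^2\sigma^2/2\varrho\hbar)\exp[-1/(\pi T^2)]$. Its exponent differs because it uses the Wigner surmise, which was chosen there to suit moderate $T$.

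The factor $K$ is a separate correction, and it is not small. Consider $\beta=1$ and $N_{\rm p}=3$, where $W=1$. For two independent $\chi^2_3$ variables,
\[
\Bigl\langle\frac1{\xi+w\xi'}\Bigr\rangle=\frac12\int_0^\infty\frac{\dd x}{[(1+x)(1+wx)]^{3/2}}=\frac1{(1+\sqrt w)^2}.
\]
Keeping two terms of $G$ therefore gives $1/K\le\langle(1+\ee^{-a^*/2})^{-2}\rangle$, with $a^*=\min(a_1,a'_1)$. For $\beta=1$ the law of $a_1$ is known exactly \cite{For}:
\[
\PP(a_1>t)=\ee^{-t}\sum_{n\ge0}\frac{(2t)^n}{n!\,(n+1)!}.
\]
Hence $\PP(a^*>2)<0.437$ and $\PP(a^*>3)<0.204$. The function $(1+\ee^{-a/2})^{-2}$ is below $0.535$ for $a\le2$, below $0.669$ for $a\le3$, and always below one. Thus $1/K<0.535+0.134\times0.437+0.331\times0.204<2/3$. Together with (\ref{Kb}), this gives $1.5<K<5.7$.

As a second example take a Gaussian spectrum, $h(S)=S^2/(2T^2)$, at fixed $\Phi(0)$. Put
\begin{equation}
T_{\rm c}=\kappa^{-1/2}=\frac1\pi\sqrt{\frac8\beta},\qquad \delta=T_{\rm c}^{-2}-T^{-2}.
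\end{equation}
The integrand of $H$ is asymptotic to $\kappa^2A_\beta S^{2+\gamma}\exp(bS-\delta S^2/2)$. By parts (a) and (c), $D>0$ for $T>T_{\rm c}$ and $D=0$ for $T<T_{\rm c}$, for every $N_{\rm p}$. The nature of this transition depends on the sign of $b$. For $\beta<2$, $H$ is finite at $T_{\rm c}$, so $D$ {\sl jumps} from a positive value to zero. For $\beta\ge2$, $H$ diverges as $T\downarrow T_{\rm c}$, and part (b) gives
\begin{equation}
D\sim{\rm const}\times\delta^{11/8}\quad(\beta=2),\qquad
D\sim{\rm const}\times\delta^{\gamma+5/2}\,\ee^{-b^2/(2\delta)}\quad(\beta>2).
\end{equation}
The three classical symmetry classes thus have three different kinds of transition.

\sect{10}{Summary}
Within the master-equation model of \cite{WMC}, the low-frequency response of the full network to any log-concave decreasing spectrum is a harmonic average of that spectrum, multiplied by a universal constant $K$. Each bottleneck is bridged by all the transitions between two independent hard-edge processes, so $K$ exceeds the nearest-neighbour value and is positive for any number of fields. We have expressed $K$ as a hard-edge average and bounded it, but have not evaluated it in closed form. For these spectra the diffusion constant vanishes precisely when $\int P/\Phi$ diverges.

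\begin{thebibliography}{99}
\bibitem{WMC} M. Wilkinson, B. Mehlig and D. Cohen, Europhys. Lett. {\bf 75} (2006) 709; arXiv:cond-mat/0512070.
\bibitem{SKC} A. Stotland, T. Kottos and D. Cohen, Phys. Rev. B {\bf 81} (2010) 115464.
\bibitem{LC} Y. de Leeuw and D. Cohen, Phys. Rev. E {\bf 86} (2012) 051120.
\bibitem{Kur} J. Kurkij\"arvi, Phys. Rev. B {\bf 8} (1973) 922.
\bibitem{CF} P. Caputo and A. Faggionato, Ann. Appl. Probab. {\bf 19} (2009) 1459.
\bibitem{CFJ} D. A. Croydon, R. Fukushima and S. Junk, {\it Anomalous scaling regime for one-dimensional Mott variable-range hopping}, arXiv:2010.01779.
\bibitem{VV} B. Valk\'o and B. Vir\'ag, Ann. Probab. {\bf 38} (2010) 1263.
\bibitem{LZ} J. Liu and L. Zhang, {\it Large-gap asymptotics for $\beta$-ensembles}, arXiv:2612.43767.
\bibitem{Xu} T. Xu, {\it Gap probabilities for the circular $\beta$-ensemble}, arXiv:2612.48946.
\bibitem{LP} R. Lyons and Y. Peres, {\it Probability on Trees and Networks} (Cambridge University Press, 2016), chapters 2 and 9.
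\bibitem{RR} J. A. Ram\'\i rez and B. Rider, Commun. Math. Phys. {\bf 288} (2009) 887.
\bibitem{KS} R. Killip and M. Stoiciu, Duke Math. J. {\bf 146} (2009) 361; B. Valk\'o and B. Vir\'ag, Invent. Math. {\bf 177} (2009) 463; F. Nakano, J. Stat. Phys. {\bf 156} (2014) 66.
\bibitem{Ehr} T. Ehrhardt, Commun. Math. Phys. {\bf 272} (2007) 683.
\bibitem{DE} I. Dumitriu and A. Edelman, J. Math. Phys. {\bf 47} (2006) 063302.
\bibitem{RRZ} J. A. Ram\'\i rez, B. Rider and O. Zeitouni, {\it Hard edge tail asymptotics}, arXiv:1109.4121, Theorem 1.
\bibitem{Pre} C. J. Preston, Commun. Math. Phys. {\bf 36} (1974) 233; S. Karlin and Y. Rinott, J. Multivariate Anal. {\bf 10} (1980) 467.
\bibitem{Bor} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34} (1973) 335; C. Borell, Ark. Mat. {\bf 12} (1974) 239.
\bibitem{Dys} F. J. Dyson, J. Math. Phys. {\bf 3} (1962) 157.
\bibitem{Joh} K. Johansson, Duke Math. J. {\bf 91} (1998) 151.
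\bibitem{BEY} P. Bourgade, L. Erd\H os and H.-T. Yau, {\it Edge universality of beta ensembles}, arXiv:1306.5728.
\bibitem{For} P. J. Forrester, J. Math. Phys. {\bf 35} (1994) 2539.
\end{thebibliography}

\end{document}
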